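\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Arithmeticity of the Burau image]
{A Short Proof of the Arithmeticity of the Burau Image at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 22E40. Secondary: 20F36}

\begin{abstract}
Venkataramana proved that the Burau representation of the braid group
$B_{n+1}$ at primitive $d$-th roots of unity has arithmetic image when
$n\geq 2d$. We give a short proof which treats all such $n$ at once.
We write down a Witt basis for the invariant Hermitian form, and obtain
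the unipotent elements needed at every basis vector from a single
identity. The arithmeticity of the monodromy of cyclic coverings of the
projective line follows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group of integral matrices is called \emph{arithmetic} if its index in
the group of integral points of its Zariski closure is finite. Griffiths
and Schmid \cite{GS} asked whether the monodromy group of an algebraic
family must have this property. The work of Deligne and Mostow \cite{DM}
provides counterexamples among cyclic coverings of $\mathbb{P}^1$ with
few branch points. Venkataramana \cite{Ve2} found that the answer changes
when there are many branch points. Let $X_a^*$ be the smooth projective
model of the curve
\[ y^d=(x-a_1)\cdots(x-a_{n+1}). \]
Moving the distinct points $a_i\in\C$ gives an action of the braid group
$B_{n+1}$ on $H^1(X_a^*,\Z)$.

\begin{theorem}[Venkataramana]\label{monodromy}
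Let $d\geq3$ and $n\geq 2d$. Then $B_{n+1}$ acts on $H^1(X_a^*,\Z)$
through an arithmetic group. Up to finite index, this group is a product
of irreducible non-cocompact arithmetic lattices indexed by the divisors
$e\geq2$ of $d$, and the $e$-th factor has $\Q$-rank
$\lfloor n/e\rfloor\geq2$.
\end{theorem}

This is a consequence of the main theorem of \cite{Ve2}, which concerns
the Burau representation and is Theorem \ref{main} below. Our purpose is
to give a simpler proof of that theorem.

\subsection{The Burau representation at $d$-th roots of unity}

Fix $d\geq3$ and a primitive $d$-th root of unity $q$. Put $E=\Q(q)$ and
$A=\Z[q]$. Let $K$ be the fixed field of the involution $\ov q=q^{-1}$,
and $O_K$ its ring of integers. We regard $E$ as an abstract field, so
that all primitive $d$-th roots of unity are treated together.

Let $V=E^n$ have basis $e_1,\dots,e_n$. Squier's Hermitian form $h$
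\cite{Sq}, normalised as in \cite{Ve2} and linear in the first variable,
is given by
\[ h(e_j,e_j)=\frac{(1+q)^2}{q},\qquad h(e_j,e_{j+1})=-(1+q), \]
and $h(e_j,e_k)=0$ for $|j-k|\geq2$. For $x=\sum x_ke_k$, put
$x_0=x_{n+1}=0$ and
\begin{equation}\label{ell}
\ell_j(x)=qx_{j-1}-(1+q)x_j+x_{j+1}=\kappa\,h(x,e_j),
\qquad \kappa=-\frac{q}{1+q}.
\end{equation}
In the reduced Burau representation, the standard generators
$s_1,\dots,s_n$ of $B_{n+1}$ act by the $h$-unitary reflections
\begin{equation}\label{reflection}
s_j(x)=x+\ell_j(x)e_j .
\end{equation}
Let $\Gamma\subset GL_n(A)$ be the group which they generate.

Write $R$ for the radical of $h$, which by \eqref{ell} and
\eqref{reflection} is the space of $\Gamma$-fixed vectors, and put
$\ov V=V/R$. Let $U(h)$ be the $K$-group of isometries of $V$ which fix
$R$ pointwise, and $U(h)(O_K)=U(h)(K)\cap GL_n(A)$.

\subsection{Statement of the main theorem}

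\begin{theorem}[Venkataramana]\label{main}
Let $d\geq3$ and $n\geq2d$. Then $\Gamma$ has finite index in
$U(h)(O_K)$. It is a non-cocompact arithmetic group, of $\Q$-rank
$\lfloor n/d\rfloor\geq2$.
\end{theorem}

\begin{remark}
The radical is non-zero exactly when $d$ divides $n+1$. In that case
$U(h)$ is an extension of $U(\ov V)$ by $\mathrm{Hom}(\ov V,R)$, as in
\cite[\S4.2]{Ve2}. One has to require that $R$ be fixed, since an
integral isometry can otherwise act on $R$ by any unit of $A$.
\end{remark}

\begin{remark}
The proof of finite index uses only the inequality
$\lfloor n/d\rfloor\,[K:\Q]\geq2$. It therefore applies to all $n\geq d$
when $d\neq3,4,6$. For the action on $\ov V$, this larger range is
contained in a theorem of Menet and Nguyen \cite{MN}. That paper and
\cite{Ve3} also treat unequal exponents at the branch points, which we
do not consider.
\end{remark}

\subsection{Description of the proof}

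For $1\leq m\leq n+1$, put
\begin{equation}\label{vm}
v_m=\sum_{k=1}^{m-1}(1-q^k)e_k .
\end{equation}
The proof consists of two observations about these vectors.

First, as $m$ runs through the multiples of $d$ up to $n$, the pairs
$v_m,\,s_mv_m$ form a maximal system of mutually orthogonal hyperbolic
pairs. Every root group of $SU(\ov V)$, for the corresponding split
torus, thus lies in the Heisenberg group of some $v_m$ or $s_mv_m$.

Secondly, $e_j+v_j$ lies in the $\Gamma$-orbit of $e_j$. For $j=m\pm1$
these two vectors are proportional modulo $v_m$, so the corresponding
reflections differ by a Heisenberg translation. The conjugates of these
translations generate the integral Heisenberg group of $v_m$ up to
finite index.

Theorem \ref{main} then follows from the theorem of Vaserstein and
Raghunathan on generation by root groups. This is the only deep result
that its proof uses, and \cite{Ve2} depends on it as well.

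The plan of producing unipotent elements and applying that theorem is
Venkataramana's. The null vector \eqref{vm} for $d\mid m$, and the way a
translation is propagated along $e_1,e_2,\dots$, are also taken from
\cite{Ve2}. There a whole Heisenberg group is constructed directly only
when $d\mid n$, by means of irreducibility and the scalar action of a
full twist. The generation theorem is extended to non-minimal parabolic
subgroups, and the remaining $n$ are reached by an induction which glues
smaller unitary groups. The paper \cite{Ve3} follows the same plan.
Menet and Nguyen \cite{MN} fill up one Heisenberg group starting from two
elements, one on each side of a block of strands, and Proposition
\ref{translations} follows this pattern. To conclude, they prove Zariski
density by induction and apply the theorem of Benoist and Miquel
\cite{BM}. Obtaining translations from parallel reflections is a
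classical device; for Heisenberg translations in complex reflection
groups, see Allcock \cite{Al}.

What we add is the use of all the $v_m$ simultaneously, together with
the one identity which serves for each of them. This removes the
induction on $n$, the irreducibility and full twist arguments, and the
extension of the generation theorem, without calling for Zariski
density.

\subsection{Organisation of the paper}

Section \ref{algebraic} quotes the generation theorem, and Section
\ref{unitary} spells it out for unitary groups. The two observations are
proved in Section \ref{burau}, and Theorem \ref{main} in Section
\ref{proofmain}. Theorem \ref{monodromy} is deduced in Section
\ref{coverings}.

\section{Algebraic groups}\label{algebraic}

Let $G\subset GL_N$ be a simply connected, absolutely almost simple group
over a number field $K$, and $T$ a maximal $K$-split torus of $G$. For a
root $\alpha$ of $T$, the \emph{root group} $U_\alpha$ is the unipotent
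subgroup with Lie algebra $\mathfrak g_\alpha+\mathfrak g_{2\alpha}$.

\begin{theorem}\label{generation}
Assume that $\dim T\geq1$, and that the ranks of $G$ over the archimedean
completions of $K$ add up to at least $2$. If a subgroup of $G(O_K)$
contains a finite index subgroup of $U_\alpha(O_K)$ for every root
$\alpha$, then it has finite index in $G(O_K)$.
\end{theorem}

For $\dim T\geq2$, which is all that Theorem \ref{main} requires, this is
the main theorem of Raghunathan \cite{Ra}; classical groups had been
treated by Vaserstein \cite{Va}. The case $\dim T=1$ is proved in
\cite{Ve1}. The theorem is often phrased with congruence subgroups of
$U_\alpha(O_K)$. This makes no difference, as $U_\alpha$ is unipotent.

\section{Unitary groups}\label{unitary}

\subsection{Translations}

Let $v\neq0$ be an isotropic vector in a Hermitian space over $E$, which
may be degenerate. For $x\in v^\perp$, the \emph{translation} $\tau_x$ is
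the map
\[ \tau_x:v^\perp\to v^\perp,\qquad \tau_x(y)=y+h(y,x)v . \]
We have $\tau_x\tau_{x'}=\tau_{x+x'}$, and $g\tau_xg^{-1}=\tau_{gx}$ for
every isometry $g$ fixing $v$.

\begin{defn}
Let $\Delta$ be a group of isometries. The vectors $x\in v^\perp$ for
which $\tau_x$ is the restriction of an element of $\Delta$ form an
additive group. We say that $\Delta$ is \emph{full at $v$} if this group
spans $v^\perp$ over $\Q$.
\end{defn}

If $\Delta$ is full at $v$, then it is full at $gv$ for every
$g\in\Delta$.

\subsection{The Heisenberg group}

\begin{notation}
In the rest of this section, $(Y,h)$ is a non-degenerate Hermitian space
over $E$ of dimension at least $3$. Integral points are taken with
respect to a fixed free $A$-lattice in $Y$, and $\Delta$ is a subgroup of
$U(Y)(O_K)$.
\end{notation}

The \emph{Heisenberg group} $H_v\subset SU(Y)$ consists of the isometries
which restrict to a translation on $v^\perp$. Its elements are the maps
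\[ [x,c]:\ y\mapsto y+h(y,x)v-h(y,v)x-c\,h(y,v)v, \]
where $x\in v^\perp$ and $c+\ov c=h(x,x)$. They multiply by the rule
\begin{equation}\label{law}
[x,c]\,[x',c']=[x+x',\,c+c'+h(x',x)].
\end{equation}
The restriction of $[x,c]$ to $v^\perp$ is $\tau_x$, and the kernel of
restriction consists of the $[0,c]$ with $c+\ov c=0$.

\begin{lemma}\label{heisenberg}
If $\Delta$ is full at $v$, then $\Delta\cap H_v$ has finite index in
$H_v(O_K)$.
\end{lemma}

\begin{proof}
Consider the restriction of $H_v(O_K)$ to $v^\perp$. Its image and its
kernel are finitely generated abelian groups, since $g\mapsto g-1$ embeds
each of them in the additive group of endomorphisms of a lattice. By
fullness, $\Delta\cap H_v$ maps to a finite index subgroup of the image.
By \eqref{law}, its commutators include $[0,\,h(x',x)-h(x,x')]$ for all
$x,x'$ in a $\Q$-spanning subset of $v^\perp$. As $\dim Y\geq3$, the form
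$h$ is non-zero on $v^\perp$, so these parameters span
$\{c\in E:c+\ov c=0\}$ over $\Q$. Hence $\Delta$ also contains a finite
index subgroup of the kernel.
\end{proof}

\subsection{A criterion for arithmeticity}

Let $r$ be the Witt index of $Y$, which equals the $K$-rank of $SU(Y)$.
By a \emph{Witt basis} we mean vectors $u_{\pm1},\dots,u_{\pm r}$ such
that $h(u_i,u_j)\neq0$ if and only if $j=-i$. They span the split part of
$Y$; we write $X$ for its orthogonal complement.

\begin{lemma}\label{criterion}
Suppose that $r[K:\Q]\geq2$. If $\Delta$ is full at every vector of a
Witt basis, then $\Delta$ has finite index in $U(Y)(O_K)$.
\end{lemma}

\begin{proof}
The maps which fix $X$ pointwise and send $u_i$ to $t_iu_i$, with
$t_{-i}=t_i^{-1}\in K^*$, define a maximal $K$-split torus $T$ of
$SU(Y)$. The Lie algebra of $U(Y)$ is spanned by the operators
\[ \xi_{a,b}:\ y\mapsto h(y,a)b-h(y,b)a , \]
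and $t\xi_{a,b}t^{-1}=\xi_{ta,tb}$ for $t\in T$. The root spaces are
therefore $\{\xi_{a,u_i}:a\in Eu_j\}$ for the characters $t_it_j$ with
$j\neq-i$, and $\{\xi_{a,u_i}:a\in X\}$ for the characters $t_i$. In both
cases $a\in u_i^\perp$, so $\exp\xi_{a,u_i}=[a,h(a,a)/2]$ belongs to
$H_{u_i}$. Thus each root group lies in some $H_{u_i}$.

The archimedean ranks of $SU(Y)$ add up to at least $r[K:\Q]$. By Lemma
\ref{heisenberg} and Theorem \ref{generation}, $\Delta$ contains a finite
index subgroup of $SU(Y)(O_K)$. Finally, the determinant takes finitely
many values on $U(Y)(O_K)$, because these values are integers of $E$ all
of whose conjugates have modulus $1$.
\end{proof}

\section{Properties of the Burau representation}\label{burau}

\subsection{A Witt basis}

Put $r=\lfloor n/d\rfloor$, and let $v_m$ be as in \eqref{vm}.

\begin{lemma}\label{witt}
{\rm[1]} If $d\mid m$, then $v_m^\perp$ is spanned by the $e_j$ with
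$j\neq m$. In particular, $v_m$ is isotropic.

{\rm[2]} If $d\mid n+1$, then $R=Ev_{n+1}$. Otherwise $R=0$.

{\rm[3]} The space $\ov V$ has Witt index $r$, and the images of $v_m$
and $s_mv_m$, for $m=d,2d,\dots,rd$, form a Witt basis.
\end{lemma}

\begin{proof}
The solutions of the recurrence $qx_{j-1}-(1+q)x_j+x_{j+1}=0$ with
$x_0=0$ are the multiples of $x_k=1-q^k$. Imposing $x_{n+1}=0$ gives [2].
If $d\mid m$, the $k$-th coordinate of $v_m$ is $1-q^k$ for $k\leq m$ and
is $0$ for $k\geq m$. Hence $\ell_j(v_m)=0$ for $j\neq m$, while
$\ell_m(v_m)=q-1\neq0$ if $m\leq n$. This gives [1].

For $m$ as in [3], the isotropic vectors $v_m$ and
$s_mv_m=v_m+(q-1)e_m$ are not orthogonal, by [1]. Both lie in the span of
$e_1,\dots,e_m$, which is orthogonal to $v_{m'}$ and $e_{m'}$ for every
larger multiple $m'\leq n$ of $d$. We thus have $r$ mutually orthogonal
hyperbolic planes.

To bound the Witt index from above, embed $E$ in $\C$ by
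$q=e^{2\pi i/d}$, and put $c=|1+q|=2\cos(\pi/d)$. The $e_j$ with
$d\nmid j$ fall into mutually orthogonal runs of at most $d-1$
consecutive vectors. For $x$ in the complex span of one run,
\[ h(x,x)\geq c\Big(c\sum|x_j|^2-2\sum|x_j||x_{j+1}|\Big)\geq0, \]
because $c$ is the largest eigenvalue of the adjacency matrix of a path
with $d-1$ vertices. So $h$ is positive semi-definite on a subspace of
codimension $r$ in $\C^n$, and has at most $r$ negative eigenvalues. The
Witt index of $\ov V$ is therefore at most $r$.
\end{proof}

\subsection{Constructing unipotent elements}

\begin{lemma}\label{orbit}
For $1\leq j\leq n$, the vector $e_j+v_j$ lies in the $\Gamma$-orbit of
$e_j$.
\end{lemma}

\begin{proof}
Take the Jucys--Murphy braids $b_1=1$, $b_{j+1}=s_jb_js_j$. We claim that
$b_je_j=e_j+v_j$. This holds for $j=1$, as $v_1=0$. Assume it for some
$j<n$. Being a word in $s_1,\dots,s_{j-1}$, the braid $b_j$ fixes
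$e_{j+1}$, so
\[ b_js_je_{j+1}=b_j(e_{j+1}+e_j)=e_{j+1}+e_j+v_j . \]
On this vector $\ell_j$ takes the value $q(1-q^{j-1})-(1+q)+1=-q^j$.
Applying $s_j$ therefore gives
$e_{j+1}+(1-q^j)e_j+v_j=e_{j+1}+v_{j+1}$.
\end{proof}

\begin{proposition}\label{translations}
If $d\mid m$ and $d\leq m\leq n+1$, then $\Gamma$ is full at $v_m$.
\end{proposition}

\begin{proof}
Put $v=v_m$. Let $\Lambda$ be the $\Q$-span of those $x\in v^\perp$ for
which $\tau_x$ is the restriction of an element of $\Gamma$.

Let $j=m\pm1$, with $j\leq n$. By \eqref{vm} and $q^m=1$,
\[ e_j+v_j=\varepsilon e_j+v, \]
where $\varepsilon=q^{-1}$ if $j=m-1$ and $\varepsilon=1$ if $j=m+1$. By
Lemma \ref{orbit}, $\Gamma$ contains the conjugate
\[ s':\ y\mapsto y+\kappa\,h(y,\varepsilon e_j+v)\,(\varepsilon e_j+v) \]
of $s_j$. For $y\in v^\perp$ this reads
$s'(y)=s_j(y)+\kappa\ov\varepsilon\,h(y,e_j)v$. Since $s_j$ fixes $v$,
the element $s_j^{-1}s'$ restricts to $\tau_x$ with
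$x=\ov\kappa\varepsilon e_j$. Thus $\Lambda$ contains a non-zero multiple
of $e_j$.

For $i\neq m$, the reflection $s_i$ fixes $v$ and hence preserves
$\Lambda$. Suppose that $\Lambda$ contains a non-zero multiple of such an
$e_i$. Then it contains $Ee_i$, because $s_ie_i=-qe_i$ and $\Q[q]=E$. For
each neighbouring index $k=i\pm1$ in $\{1,\dots,n\}\setminus\{m\}$, it
also contains $(s_k-1)e_i$, a non-zero multiple of $e_k$. Moving down
from $m-1$ and up from $m+1$, we obtain $Ee_i\subset\Lambda$ for all
$i\neq m$. By part [1] of Lemma \ref{witt}, $\Lambda=v^\perp$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $\ov\Gamma$ be the image of $\Gamma$ in $U(\ov V)$. As lattice in
$\ov V$ we take the image of $A^n$; if $R\neq0$, it has the basis
$e_2,\dots,e_n$.

By Proposition \ref{translations}, $\Gamma$ is full at $v_m$, and hence at
$s_mv_m$, for $m=d,2d,\dots,rd$. Reducing modulo $R$, we see from Lemma
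\ref{witt} that $\ov\Gamma$ is full at every vector of a Witt basis of
$\ov V$. By Lemma \ref{criterion}, $\ov\Gamma$ has finite index in
$U(\ov V)(O_K)$.

It remains to show that $\Gamma$ contains a finite index subgroup of the
kernel $N$ of $U(h)(O_K)\to U(\ov V)(O_K)$. If $R=0$, then $N$ is trivial.
Otherwise $R=Ev$ with $v=v_{n+1}$, and $v^\perp=V$. An element of $N$ has
the form $y\mapsto y+f(y)v$ with $f$ a linear form on $\ov V$, so it is a
translation $\tau_x$. By Proposition \ref{translations} with $m=n+1$, some
positive power of it lies in $\Gamma$. This suffices, since
$g\mapsto g-1$ embeds $N$ in the finitely generated abelian group
$\mathrm{End}_A(A^n)$.

Hence $\Gamma$ has finite index in $U(h)(O_K)$. Its $\Q$-rank is the
$K$-rank of $U(\ov V)$, which is $r=\lfloor n/d\rfloor$ by Lemma
\ref{witt}. As the rank is positive, $\Gamma$ is not cocompact. \qed

\section{Cyclic coverings of $\mathbb{P}^1$ and proof of Theorem
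\ref{monodromy}}\label{coverings}

\subsection{The representation on homology}

By Poincar\'e duality we may work with homology. We recall its well known
description (compare \cite[\S5]{Mc}). The deck group gives a
decomposition
\[ H_1(X_a^*,\Q)=\bigoplus_{e\mid d}W_e , \]
where a generator acts on $W_e$ with primitive $e$-th roots of unity as
eigenvalues. Here $W_1=H_1(\mathbb{P}^1,\Q)=0$. For $e\geq2$, let
$\Gamma_e$ and $N_e$ be the image and the kernel of the action of
$B_{n+1}$ on $W_e$.

If $d$ is even, $W_2$ is the homology of the hyperelliptic curve
$y^2=\prod(x-a_i)$, of genus $g=\lfloor n/2\rfloor$. A'Campo \cite{AC}
proved that $\Gamma_2$ has finite index in $Sp_{2g}(\Z)$.

Let $e\geq3$, and write $V_e$ for the space $V$ formed with a primitive
$e$-th root of unity. By the homological definition of the Burau
representation \cite[Chapter 3]{KT}, $V_e$ is the $e$-part of the
homology of the unramified covering of
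$\C\setminus\{a_1,\dots,a_{n+1}\}$. We pass to $W_e$ by killing the loops
around the punctures. The loops over the $a_i$ are fixed by the deck
group, and so is the one relation among all the loops. The
$\gcd(d,n+1)$ loops over $\infty$ are permuted cyclically by the deck
group and are fixed by $B_{n+1}$. So the kernel of $V_e\to W_e$ is a line
of fixed vectors if $e\mid n+1$, and is zero otherwise. By part [2] of
Lemma \ref{witt}, $W_e=\ov V_e$. By Section \ref{proofmain}, $\Gamma_e$
has finite index in $U(\ov V_e)(O_{K_e})$, where $K_e$ is the real
subfield of the $e$-th cyclotomic field.

Thus each $\Gamma_e$ is an irreducible arithmetic lattice of $\Q$-rank
$\lfloor n/e\rfloor\geq2$.

\subsection{Proof of Theorem \ref{monodromy}}

It is now enough to show that the image of $B_{n+1}$ in
$\prod_e\Gamma_e$ has finite index. We use the normal subgroup theorem of
Margulis \cite[Chapter IV]{Ma}: in an irreducible lattice of a connected
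centre-free semi-simple Lie group, without compact factors and of real
rank at least two, every non-trivial normal subgroup has finite index. It
applies to $\Gamma_e$ modulo its finite subgroup of scalars. So a normal
subgroup of $\Gamma_e$ which contains a non-scalar element has finite
index.

The order of $s_1$ on $W_e$ is that of $-q$ if $e\geq3$, where $q$ is now
a primitive $e$-th root of unity. It is infinite if $e=2$, since $s_1$ is
then a transvection. These orders are distinct, as the order of $-q$
determines $q$ up to Galois conjugacy. For $e\neq f$, some power of $s_1$
is therefore trivial on exactly one of $W_e$ and $W_f$. On the other it
is not scalar, because it fixes a hyperplane pointwise. It follows that
$N_eN_f$ has finite index in $B_{n+1}$, a conclusion which is symmetric
in $e$ and $f$.

Fix $e$. We have shown that each $N_f$ with $f\neq e$ has finite index
image in $\Gamma_e$. If two normal subgroups $M,M'$ of $B_{n+1}$ have
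this property, then so does $M\cap M'$. Indeed, it contains the
commutator group of $M$ and $M'$, whose image is not scalar because
$\Gamma_e$ modulo scalars is not virtually abelian. Hence
$\bigcap_{f\neq e}N_f$ has finite index image in $\Gamma_e$. The image of
$B_{n+1}$ therefore contains a product of finite index subgroups of the
$\Gamma_e$. \qed

\end{document}
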